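\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tilchi}{\tilde{\chi}}

\begin{document}

\title[The polylogarithmic Coleman--Ihara formula]
{A short proof of the polylogarithmic\\ Coleman--Ihara formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nakamura, Sakugawa and Wojtkowiak computes the Galois
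polylogarithm at a root of unity in an unramified extension of $\Q_p$
in terms of Coleman's $p$-adic polylogarithm and a Coates--Wiles
homomorphism. We give a short proof that treats all weights together
and assumes no explicit formula for the Hilbert symbol. It rests on one
application of the Steinberg relation and one sum over roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. One outcome of Ihara's study of the Galois action
on the fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ is the
Coleman--Ihara formula (\cite[p.\,105]{Ih}, \cite{C4}):
\begin{equation}\label{CI}
\chi_m(\rec(\epsilon))
=(p^{m-1}-1)\,L_p(m,\omega^{1-m})\,\phi^{CW}_m(\epsilon)
\qquad(m\ge 3\text{ odd}).
\end{equation}
Here $\epsilon$ is a norm compatible system of principal units in the
tower $\Q_p(\mu_{p^n})$, and $\rec$ is the reciprocity map. The left side
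involves Soul\'e's character $\chi_m$. The right side involves the
Kubota--Leopoldt $L$-function, the Teichm\"uller character $\omega$ and
the Coates--Wiles homomorphism $\phi_m^{CW}$.

Nakamura, Sakugawa and Wojtkowiak showed that (\ref{CI}) is the case $z=1$
of a relation between the Galois polylogarithm $\ell i_m(z,\gamma)$ and
Coleman's $p$-adic polylogarithm $\Li_m(z)$. The aim of this paper is to
give a simpler proof of their theorem, which reads as follows.
Definitions are recalled in \S2 and \S\ref{setup}.

\begin{theorem}[{\cite[Theorem 1.1]{NSW1}}]\label{main}
Let $F/\Q_p$ be finite and unramified, with Frobenius $\sigma_F$, and put
$F_\infty=F(\mu_{p^\infty})$. Let $z\in F$ be a root of unity and $\gamma$
a standard path from $\overrightarrow{01}$ to $z$. Then
\begin{equation}\label{maineq}
\ell i_m(z,\gamma)(\sigma)=\frac{-1}{(m-1)!}\,
\Tr_{F/\Q_p}\left(
\left\{\Bigl(1-\frac{\sigma_F}{p^m}\Bigr)\Li_m(z)\right\}
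\phi^{CW}_{m,F}(\sigma)\right)
\end{equation}
for all $m\ge1$ and all $\sigma\in G_{F_\infty}$.
\end{theorem}

As in \cite{NSW1}, for $z=1$ the term in braces means
$L_p(m,\omega^{1-m})$. In that case $m\ge2$ is understood, since $m=1$
is the pole of the $p$-adic zeta function.

Our method is to compute separately each Kummer character that enters
$\ell i_m$, before the weight $m$ appears. In \S2 we recall the Kummer
description of $\ell i_m$ and the integral representation of $\Li_m$.
Each of these concerns only one side of (\ref{maineq}). Besides them we
use basic local class field theory, and the Coleman power series needed to
define $\phi^{CW}_{m,F}$. In \S3 we evaluate the Kummer character of any
unit, starting from the Steinberg relation. In \S4 we apply this to
$1-\zeta_{p^n}^az^{1/p^n}$ and find a multiplicative convolution of two
measures (Theorem \ref{conv}). Formula (\ref{maineq}) is its $(m-1)$-st
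moment, and the case $z=1$ follows from the case $z=-1$.

The proof in \cite{NSW1} quotes Coleman's explicit reciprocity law
\cite{C2} for $m\ge2$ and Sen's \cite{Sen} for $m=1$. It applies the
former to regularized power series $f_{z,c}$, inverts the operator
$(1+T)\frac{d}{dT}$, obtains a formula for characters restricted to
$\Z_p^\times$, and removes the restriction by summing over the Frobenius
orbit of $z$. None of these steps is needed below. Other approaches use
syntomic cohomology (Gros and Kurihara \cite{Gr}), non-abelian $p$-adic
Hodge theory with the Bloch--Kato reciprocity law (\cite{NSW2},
\cite{Sak}), or, for $z=1$, Perrin-Riou's theory (\cite{PR}; see also
\cite[\S6]{BS}). Elliptic analogues were recently obtained by Goto and
Ishii \cite{GI}, who adapt the method of \cite{NSW1}, and by Sano and
Venjakob \cite{SV}.

Several ideas used here have earlier sources. Proposition \ref{iw} is a
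known form of the reciprocity law of Iwasawa and Wiles (\cite{Iw},
\cite{Wi}, \cite[I.4]{dS}). Proving such laws by showing that the Hilbert
symbol defines a derivation is the method of Kolyvagin \cite{Kol} and
Kurihara \cite{Ku}. We need it only on an ideal whose square is invisible
to the symbol. There it shrinks to a few lines, modelled on van der
Kallen's description of $K_2$ of the dual numbers \cite{vdK}. The sum over
all $p^n$-th roots of unity in \S4 is of the kind studied by Coleman in
\cite{C2} and \cite[\S4]{C4}. Finally, for $z=1$ and $F=\Q_p$, Kakde and
Wojtkowiak \cite{KW} deduced from (\ref{CI}) a convolution identity on
$\Z_p^\times$ analogous to Theorem \ref{conv}. We argue in the opposite
direction.

\medskip
{\bf Notation:}
We fix primitive $p^n$-th roots of unity
$\zeta_{p^n}\in\overline{\Q}_p$ with $\zeta_{p^{n+1}}^p=\zeta_{p^n}$, and
use them to identify $\Z_p(m)$ with $\Z_p$. Put $K_n=F(\zeta_{p^n})$. We
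extend $\sigma_F$ to $F_\infty$ so that it fixes $\mu_{p^\infty}$. It acts
on the coefficients of series in $R=\cO_F[\![t-1]\!]$, which we regard as
functions on the disc $|t-1|<1$. We write $G_K$ for the absolute Galois
group of $K$, $\chi_\cyc$ for the $p$-adic cyclotomic character, and
$\log$ for the $p$-adic logarithm on units. The Kummer character
$\kappa_u:G_{F_\infty}\to\Z_p$ of $u\in F_\infty^\times$ is defined by
\[
\sigma(u^{1/p^n})=\zeta_{p^n}^{\kappa_u(\sigma)}\,u^{1/p^n}\qquad(n\ge1).
\]
A root of unity $z\in F$ has order prime to $p$. Hence $\sigma_F(z)=z^p$,
and $|1-z|=1$ unless $z=1$.

\section{Review of the two polylogarithms}

\subsection{Galois polylogarithms}
Let $z\in F$ be a root of unity, and let $\gamma$ be a pro-$p$ \'etale
path on $\mathbb{P}^1_{\overline{\Q}_p}\setminus\{0,1,\infty\}$ from the
tangential base point $\overrightarrow{01}$ to $z$. Let $X$ and $Y$ be the
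logarithms of the standard loops around $0$ and $1$. With the conventions
of \cite{NW} and \cite{NSW1}, the Galois polylogarithms of
$\sigma\in G_{F_\infty}$ are defined by
\[
\log\bigl(\gamma\cdot\sigma(\gamma)^{-1}\bigr)\equiv
-\kappa_z(\sigma)X-\sum_{m\ge1}\ell i_m(z,\gamma)(\sigma)\,
\mathrm{ad}(X)^{m-1}(Y)
\]
modulo terms of degree at least two in $Y$.

The path singles out compatible roots $z^{1/p^n}$. For $z\neq1$ we call
$\gamma$ {\it standard} if
\[
z^{1/p^n}=\sigma_F^{-n}(z)\qquad(n\ge1).
\]
Such paths exist, because composition with $\Z_p$-powers of the loop around
$0$ permutes the compatible systems of roots transitively. They are the
paths used in \cite{NSW1}. For $z=1$ the standard path is the unit interval
from $\overrightarrow{01}$ to $\overrightarrow{10}$, and $z^{1/p^n}=1$.

Let $\gamma$ be standard and $\sigma\in G_{F_\infty}$. The formula of
Nakamura and Wojtkowiak \cite[\S3, Corollary]{NW} states that
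\begin{equation}\label{NW1}
\ell i_m(z,\gamma)(\sigma)=\frac{(-1)^{m-1}}{(m-1)!}\,\tilchi^z_m(\sigma),
\end{equation}
where $\tilchi^z_m(\sigma)\in\Z_p$ satisfies, for every $n\ge1$,
\begin{equation}\label{NW2}
\tilchi_m^z(\sigma)\equiv\sum_{a=0}^{p^n-1}a^{m-1}\,
\kappa_{1-\zeta_{p^n}^az^{1/p^n}}(\sigma)\pmod{p^n}.
\end{equation}
The term $a=0$ has coefficient $1$ if $m=1$ and is omitted if $m\ge2$. For
$z=1$ and $m\ge2$ this is the classical description by cyclotomic units
(cf.\ \cite[\S16]{De}).

We say that a continuous homomorphism $\psi:G_{F_\infty}\to F$ has
{\it weight $m$} if
$\psi(\tau\sigma\tau^{-1})=\chi_\cyc(\tau)^m\psi(\sigma)$ for all
$\tau\in G_F$. Such a $\tau$ fixes $z^{1/p^n}$, and
$\kappa_{\tau u}(\tau\sigma\tau^{-1})=\chi_\cyc(\tau)\kappa_u(\sigma)$.
The substitution $a\mapsto\chi_\cyc(\tau)a$ in (\ref{NW2}) therefore shows
that $\tilchi^z_m$ has weight $m$.

\subsection{$p$-adic polylogarithms and the Koblitz measure}
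For $w\in\C_p$ with $|w|=|1-w|=1$, the Koblitz measure \cite{Ko} on $\Z_p$
is given by
\[
\mu_w(a+p^n\Z_p)=\frac{w^a}{1-w^{p^n}}\qquad(0\le a<p^n).
\]
Coleman's polylogarithms satisfy $\Li_1(w)=-\log(1-w)$ and, by
\cite[Lemma 7.2]{C3},
\begin{equation}\label{Lip}
\Li_m^{(p)}(w):=\Li_m(w)-p^{-m}\Li_m(w^p)
=\int_{\Z_p^\times}y^{-m}\,d\mu_w(y)\qquad(m\ge1).
\end{equation}

Let $z\ne1$ be a root of unity in $F$, so that $\mu_z$ has values in
$\cO_F$. By (\ref{Lip}), $\Li^{(p)}_m(z)$ lies in $F$ and $\sigma_F$ sends
it to $\Li_m^{(p)}(z^p)$. The same holds for $\Li_m$, because
$(1-p^{-md})\Li_m(z)=\sum_{i=0}^{d-1}p^{-mi}\Li_m^{(p)}(z^{p^i})$ for
$d=[F:\Q_p]$. Thus the term in braces in (\ref{maineq}) is
$\Li_m^{(p)}(z)$.

For $\xi\in\mu_{p^\infty}$, the definition of the measure gives
$d\mu_{z\xi}(y)=\xi^y\,d\mu_z(y)$. The case $m=1$, $w=z\xi$ of (\ref{Lip})
is therefore
\begin{equation}\label{logint}
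\log(1-z\xi)-\frac1p\log(1-z^p\xi^p)
=-\int_{\Z_p^\times}\xi^y\,\frac{d\mu_z(y)}{y}.
\end{equation}

For $m\ge2$ put $\Li_m^{(p)}(1):=L_p(m,\omega^{1-m})$. The measure
$\mu_{-1}$ takes the value $(-1)^a/2$ on $a+p^n\Z_p$ for $0\le a<p^n$, so
it is the regularized Bernoulli measure $E_c$ with $c=2$. The integral
formula for the Kubota--Leopoldt function \cite[Theorem 12.2]{Wa} then says
\begin{equation}\label{minusone}
\Li_m^{(p)}(-1)=\int_{\Z_p^\times}y^{-m}\,dE_2(y)
=(2^{1-m}-1)\,\Li_m^{(p)}(1).
\end{equation}

\section{The Hilbert symbol as a derivation}

\subsection{Basic setup}\label{setup}
For a finite extension $K/\Q_p$, let $\rec_K:K^\times\to G_K^\ab$ be the
reciprocity map, normalized so that uniformizers lift the arithmetic
Frobenius. We use three standard facts (\cite[Chapters XIII, XIV]{Se},
\cite[Chapter VI]{CF}).
\begin{itemize}
\item[(R1)] The map $\rec_K$ identifies $\cO_K^\times$ with the inertia
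subgroup of $G_K^\ab$. For $L/K$ finite, $\rec_L(u)$ restricts to
$\rec_K(N_{L/K}u)$.
\item[(R2)] $\chi_\cyc(\rec_{\Q_p}(u))=u^{-1}$ for $u\in\Z_p^\times$.
\item[(R3)] The Hilbert symbol $[u,v]_n\in\Z/p^n$ of $u,v\in K_n^\times$,
defined by
\[
\rec_{K_n}(v)(u^{1/p^n})=\zeta_{p^n}^{[u,v]_n}\,u^{1/p^n},
\]
is a homomorphism in each variable and is skew-symmetric. It satisfies the
Steinberg relation $[u,1-u]_n=0$ for $u\ne0,1$.
\end{itemize}
By (R1) we have an isomorphism $\rec$ from the norm limit
$\varprojlim\cO_{K_n}^\times$ onto the inertia subgroup of
$G_{F_\infty}^\ab$. Let $\cU_\infty(F)$ be the subgroup of systems of
principal units.

Let $\epsilon=(\epsilon_n)\in\cU_\infty(F)$. Its Coleman power series
(\cite{C1}, \cite[Theorem 2.2]{BK}) is the unique $g\in R^\times$ with
$(\sigma_F^{-n}g)(\zeta_{p^n})=\epsilon_n$ for all $n\ge1$. It satisfies
$\prod_{\eta\in\mu_p}g(\eta t)=(\sigma_Fg)(t^p)$. Its logarithmic
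derivative $h(t)=tg'(t)/g(t)\in R$ thus satisfies
\begin{equation}\label{trace}
\sum_{\eta\in\mu_p}h(\eta t)=p\,(\sigma_Fh)(t^p).
\end{equation}
Let $\lambda_\epsilon$ be the $\cO_F$-valued measure on $\Z_p$ with
$h(t)=\int_{\Z_p}t^x\,d\lambda_\epsilon(x)$.

\begin{definition}
For $m\ge1$, the {\it Coates--Wiles homomorphism} is given on
$\cU_\infty(F)$ by
\begin{equation}\label{CW}
\phi^{CW}_{m,F}(\epsilon)
=\Bigl(t\frac{d}{dt}\Bigr)^{m}\log g(t)\Big|_{t=1}
=\int_{\Z_p}x^{m-1}\,d\lambda_\epsilon(x).
\end{equation}
The same symbol denotes the homomorphism $G_{F_\infty}\to F$ of weight $m$
whose value at each $\rec(\epsilon)$ is (\ref{CW}); see \cite[\S2]{BK}.
\end{definition}

The next lemma shows that this extension is unique. It also reduces
Theorem \ref{main} to the case $\sigma=\rec(\epsilon)$.

\begin{lemma}\label{unique}
A homomorphism $\psi$ of weight $m\ge1$ that vanishes on
$\rec(\cU_\infty(F))$ is zero.
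\end{lemma}

\begin{proof}
Choose $\tau\in G_F$ with $\chi_\cyc(\tau)=2$, and let $q$ be the order of
the residue field of $F$. For $\sigma\in G_{F_\infty}$, the commutator
$\tau\sigma\tau^{-1}\sigma^{-1}$ lies in the inertia subgroup of
$G_{F_\infty}$. The class of its $(q-1)$-st power in $G_{F_\infty}^\ab$
therefore lies in $\rec(\cU_\infty(F))$. This gives
$(q-1)(2^m-1)\psi(\sigma)=0$.
\end{proof}

\subsection{Iwasawa's reciprocity law}
We first compute the Hilbert symbol when one argument is very close to $1$.

\begin{lemma}\label{der}
Let $r\ge1$, $N=2r-1$, $\zeta=\zeta_{p^N}$ and $\cO=\cO_{K_N}$. For
$a\in p^r\cO$ and $f\in R^\times$,
\begin{equation}\label{dereq}
[\exp a,f(\zeta)]_N\equiv\frac1{p^N}\,
\Tr_{K_N/\Q_p}\Bigl(a\,\frac{\zeta f'(\zeta)}{f(\zeta)}\Bigr)
\pmod{p^N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $I=p^r\cO$ and drop the index $N$ from the symbol. The group
$1+I^2=\exp(p^{N+1}\cO)$ consists of $p^N$-th powers, and
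$\exp a\equiv1+a\pmod{I^2}$ for $a\in I$. Inside a symbol, $1+a$ and
$\exp a$ are thus interchangeable. In particular $[1+a,v]$ is additive in
$a\in I$.

Make $M=\mathrm{Hom}(I,\Z/p^N)$ an $\cO$-module by $(v\psi)(a)=\psi(va)$.
Define $\partial:\cO\to M$ by $\partial0=0$ and
\[
(\partial u)(a)=[1+au,u]\qquad(u\ne0).
\]
We claim that $\partial$ is a derivation. The Leibniz rule
$\partial(uv)=v\,\partial u+u\,\partial v$ is the identity
$[1+auv,uv]=[1+auv,u]+[1+auv,v]$. Note also that $\partial$ kills the roots
of unity of order prime to $p$, including $\pm1$, since they are $p^N$-th
powers.

For additivity, let $u\in\cO\setminus\{0,1\}$ and $a\in I$. Apply the
Steinberg relation to
\[
u\bigl(1+a(1-u)\bigr)+(1-u)(1-au)=1
\]
and expand. As $[u,1-u]=0$ and $[u,1-au]=(\partial u)(a)$, we get
\[
(\partial u)(a)+(\partial(1-u))(a)=-[1+a(1-u),\,1-au].
\]
Replacing $a$ by $-a$ changes the sign of the left side and preserves the
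right side. Since $p$ is odd, both sides vanish. So
$\partial(1-u)=-\partial u$, and this is also true for $u=0,1$. For
$w=uv$ with $u,v\in\cO$, the Leibniz rule now gives
\[
\partial(v-w)=(1-u)\,\partial v-v\,\partial u=\partial v-\partial w.
\]
Of any two elements of $\cO$ one divides the other, and
$\partial(-v)=-\partial v$. Hence $\partial(v-w)=\partial v-\partial w$ for
all $v,w\in\cO$, which proves the claim.

The derivation $\partial$ kills $p^N\cO$, because $p^NM=0$. It then kills
$\cO_F$, which is generated modulo $p^N$ by roots of unity of order prime
to $p$. Truncating $f$ to a polynomial without changing $f(\zeta)$ or
$f'(\zeta)$ modulo $p^N$, we obtain
$\partial(f(\zeta))=f'(\zeta)\,\partial\zeta$. Evaluation at $a/f(\zeta)$
gives
\[
[\exp a,f(\zeta)]=[\exp b,\zeta],\qquad b=a\,\zeta f'(\zeta)/f(\zeta).
\]

Finally put $s=\Tr_{K_N/\Q_p}(b)$. By (R1) and (R2), $\rec_{K_N}(\exp b)$
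raises each $p$-power root of unity to the power $\exp(-s)$. It fixes
$\zeta$, so $s\in p^N\Z_p$ and $\exp(-s)\equiv1-s\pmod{p^{2N}}$. It
therefore multiplies $\zeta_{p^{2N}}$ by $\zeta^{-s/p^N}$. This means that
$[\exp b,\zeta]=-[\zeta,\exp b]\equiv s/p^N$, as required.
\end{proof}

For a norm compatible system we may let $N$ grow, and the congruence
becomes an equality valid for all units.

\begin{proposition}\label{iw}
Let $\epsilon\in\cU_\infty(F)$, and let $h$ be as in \S\ref{setup}. For
$n\ge1$ and $u\in\cO_{K_n}^\times$,
\[
\kappa_u(\rec(\epsilon))=\Tr_{K_n/\Q_p}(\delta_n\log u),
\qquad\text{where}\quad\delta_n=p^{-n}(\sigma_F^{-n}h)(\zeta_{p^n}).
\]
\end{proposition}

\begin{proof}
Both sides are homomorphisms $\cO_{K_n}^\times\to\Q_p$. We may thus assume
that $u$ lies in the finite index subgroup $\exp(p\cO_{K_n})$. By
(\ref{trace}) we have $\Tr_{K_N/K_n}(\delta_N)=\delta_n$ for $N\ge n$. Take
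$N=2r-1\ge n$, and apply Lemma \ref{der} with $a=p^{r-1}\log u$ and
$f=\sigma_F^{-N}g$. Modulo $p^{2r-1}$ we find
\begin{align*}
p^{r-1}\kappa_u(\rec(\epsilon))\equiv[\exp a,\epsilon_N]_N
&\equiv\Tr_{K_N/\Q_p}(a\,\delta_N)\\
&=p^{r-1}\,\Tr_{K_n/\Q_p}(\delta_n\log u).
\end{align*}
So the two sides of the proposition agree modulo $p^r$ for all large $r$.
\end{proof}

\section{Proof of the main formula}

The following identity contains Theorem \ref{main} for all weights at once.

\begin{theorem}\label{conv}
Let $z\ne1$ be a root of unity in $F$, put $z^{1/p^n}=\sigma_F^{-n}(z)$,
and let $\epsilon\in\cU_\infty(F)$. For $n\ge1$ and $a\in\Z$,
\begin{equation}\label{conveq}
\kappa_{1-\zeta_{p^n}^az^{1/p^n}}(\rec(\epsilon))
=-\Tr_{F/\Q_p}\iint_{-x/y\,\in\,a+p^n\Z_p}
d\lambda_\epsilon(x)\,\frac{d\mu_z(y)}{y},
\end{equation}
where $x$ runs over $\Z_p$ and $y$ over $\Z_p^\times$.
\end{theorem}

\begin{proof}
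Write $\kappa$ for the left side. For $k\ge0$ put
\[
S_k=\sum_{\xi\in\mu_{p^k}}h(\xi)\log(1-z\xi^a)\in F.
\]
Use Proposition \ref{iw} for the unit $1-\zeta_{p^n}^az^{1/p^n}$, and apply
$\sigma_F^n$ inside the trace. The conjugates of $\zeta_{p^n}$ over $F$ are
the primitive $p^n$-th roots of unity, so
\[
p^n\kappa
=\Tr_{K_n/\Q_p}\bigl(h(\zeta_{p^n})\log(1-z\zeta_{p^n}^a)\bigr)
=\Tr_{F/\Q_p}(S_n-S_{n-1}).
\]
Under the trace we may replace $S_{n-1}$ by $\sigma_F(S_{n-1})$. By
(\ref{trace}),
\begin{align*}
\sigma_F(S_{n-1})
&=\sum_{\xi\in\mu_{p^{n-1}}}(\sigma_Fh)(\xi)\log(1-z^p\xi^a)\\
&=\frac1p\sum_{\xi\in\mu_{p^n}}h(\xi)\log(1-z^p\xi^{pa}).
\end{align*}
Now use (\ref{logint}) with $\xi^a$ in place of $\xi$, together with
$h(\xi)=\int\xi^x\,d\lambda_\epsilon(x)$. This gives
\[
S_n-\sigma_F(S_{n-1})
=-\iint\sum_{\xi\in\mu_{p^n}}\xi^{x+ay}\;
d\lambda_\epsilon(x)\,\frac{d\mu_z(y)}{y}.
\]
The inner sum is $p^n$ if $-x/y\in a+p^n\Z_p$, and $0$ otherwise.
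\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{NW1}) and \S2.2, we have to show that
\begin{equation}\label{goal}
\tilchi_m^z(\sigma)=(-1)^m\,\Tr_{F/\Q_p}
\bigl(\Li_m^{(p)}(z)\,\phi_{m,F}^{CW}(\sigma)\bigr).
\end{equation}
Both sides have weight $m$. By Lemma \ref{unique} we may take
$\sigma=\rec(\epsilon)$ with $\epsilon\in\cU_\infty(F)$.

Suppose that $z\ne1$ and $m\ge1$. Multiply (\ref{conveq}) by $a^{m-1}$ and
sum over $0\le a<p^n$. The domains of integration partition
$\Z_p\times\Z_p^\times$, and on the one indexed by $a$ we have
$a^{m-1}\equiv(-x/y)^{m-1}\pmod{p^n}$. Both measures have values in
$\cO_F$, so (\ref{NW2}) yields
\[
\tilchi_m^z(\sigma)\equiv(-1)^m\,\Tr_{F/\Q_p}
\Bigl(\int_{\Z_p^\times}y^{-m}d\mu_z(y)\cdot
\int_{\Z_p}x^{m-1}d\lambda_\epsilon(x)\Bigr)\pmod{p^n}
\]
for every $n$. By (\ref{Lip}) and (\ref{CW}), this is (\ref{goal}).

Suppose that $z=1$ and $m\ge2$. The standard $p^n$-th root of $-1$ is $-1$,
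and
\[
1+\zeta_{p^n}^a=\frac{1-\zeta_{p^n}^{2a}}{1-\zeta_{p^n}^a}
\qquad(0<a<p^n).
\]
Inserting this in (\ref{NW2}), we get
$\tilchi_m^{\,z=-1}=(2^{1-m}-1)\,\tilchi_m^{\,z=1}$. The same nonzero
factor appears in (\ref{minusone}). Hence (\ref{goal}) for $z=1$ follows
from (\ref{goal}) for $z=-1$.
\end{proof}

\begin{remark}
Soul\'e's character $\chi_m$ is defined by the sums (\ref{NW2}) for $z=1$,
restricted to $a$ prime to $p$. The terms with $p\mid a$ contribute
$p^{m-1}\tilchi_m^1$ in the limit, so $\chi_m=(1-p^{m-1})\tilchi_m^1$. For
$F=\Q_p$ and odd $m\ge3$, formula (\ref{goal}) is thus the original
formula (\ref{CI}).
\end{remark}

\begin{remark}
In weight one, \cite[Proposition 5.1]{NSW1} treats every
$u\in\cO_F^\times$, not only $u=1-z$. This is the case $n=1$ of
Proposition \ref{iw}. Indeed (\ref{trace}) at $t=1$ gives
$\Tr_{K_1/F}(\delta_1)=(1-\sigma_F^{-1}/p)\,h(1)$, and
$h(1)=\phi^{CW}_{1,F}(\epsilon)$. Therefore
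\[
\kappa_u(\sigma)=\Tr_{F/\Q_p}\left(
\left\{\Bigl(1-\frac{\sigma_F}{p}\Bigr)\log u\right\}
\phi^{CW}_{1,F}(\sigma)\right)
\]
for $\sigma=\rec(\epsilon)$, and then for all $\sigma\in G_{F_\infty}$ by
Lemma \ref{unique}.
\end{remark}

\end{document}
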